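\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{mathtools,amsthm,amssymb,stmaryrd,mathrsfs,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label={(\arabic*)}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fs}{\widehat{\mathfrak{s}}}
\newcommand{\fK}{\widehat{\mathfrak{K}}}
\newcommand{\fV}{\widehat{\mathfrak{V}}}
\newcommand{\fS}{\widehat{\mathfrak{S}}}
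\newcommand{\eA}{\mathscr{A}}
\newcommand{\eL}{\mathscr{L}}
\newcommand{\Lhat}{\widehat{\eL}}
\newcommand{\nhat}{\widehat{\nabla}}
\newcommand{\ghat}{\widehat{\gamma}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\ev}{{\overline 0}}
\newcommand{\od}{{\overline 1}}
\newcommand{\db}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rm}{Rm}

\title{A short proof of the reconstruction theorem for\\ Killing (super)algebras on generalised spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Beckett's theorem reconstructing a highly supersymmetric generalised spin manifold from a filtered subdeformation of the \(R\)-symmetry-extended Poincaré superalgebra. We also prove the existence, structure and integration theorems which lead up to it. On the principal bundle of the generalised spin structure, the even and odd elements of the Killing (super)algebra solve a single equation \(df=\db{\omega}{f}\), and their bracket is computed pointwise. On a Lie group this becomes the equation satisfied by \(g\mapsto\Ad_{g^{-1}}x\), and reconstruction follows. No cohomology groups are computed. The arguments apply in any signature and for either symmetry of the Dirac current, provided that in the integration and reconstruction theorems the Dirac currents span the translations.
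\end{abstract}

\tableofcontents

\section{Introduction}

The spinor fields which are parallel for a connection \(D\) on a pseudo-Riemannian manifold can, in favourable cases, be paired into Killing vectors, which in turn act on them by Lie derivatives. The resulting Lie superalgebra is the \emph{Killing superalgebra}, a basic invariant of a supergravity background. In eleven dimensions, Figueroa-O'Farrill and Santi \cite{FS} proved that it is a filtered subdeformation of the Poincaré superalgebra, and that a background with more than half of the maximal supersymmetry can be recovered from it. Beckett \cite{B1} extended this theory to general spin manifolds. A version with \(R\)-symmetry was introduced in six dimensions by de Medeiros, Figueroa-O'Farrill and Santi \cite{dMFS}. For recent work in these directions, see \cite{DGS,dMF}.

In \cite{B2}, Beckett treats manifolds whose spin structure is twisted by the \(R\)-symmetry group. That paper has four major theorems: a criterion for the Killing (super)algebra to exist, its description as a filtered subdeformation, the integration of admissible Spencer cocycles to such deformations, and the culminating result, the reconstruction of a homogeneous background from a deformation. The proofs, like those in \cite{FS,B1}, treat the components of the bracket separately. They use a covariant Cartan calculus on the geometric side, and Spencer cohomology \cite{CK} together with a list of quadratic identities on the algebraic side.

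Our purpose is to give a simpler proof of the reconstruction theorem, and of the other three along the way. We work on the principal bundle \(P\) of the spin-\(R\) structure and use the 1-form \(\omega=e-\eA\), the solder form minus the connection. At each point of \(P\), the background fields define a bracket \(\db{-}{-}\) on the vector space \(\fs\) underlying the flat model. This bracket need not satisfy the Jacobi identity. Nevertheless, the structure equation of \(\omega\), the Killing equations for both vectors and spinors, and the bracket of the Killing (super)algebra read respectively
\[
	d\omega(\xi,\xi')=\db{\omega(\xi)}{\omega(\xi')},\qquad df=\db{\omega}{f},\qquad [f,f']=\db{f}{f'}.
\]
Evaluating the third formula at a point gives the structure theorem. In the other direction, let \(\fg\) be a Lie superalgebra and \(G\) the simply connected group of \(\fg_\ev\). The same three formulae hold on \(G\), with the bracket of \(\fg\), for \(\omega=-g^{-1}dg\) and \(f=\Ad_{g^{-1}}x\). Reconstruction therefore reduces to finding a bracket-preserving embedding \(\fg\to\fs\), and this is what geometric realisability provides.

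Several ingredients are known. The equation \(df=\db{\omega}{f}\) is a rewriting of the Killing transport of Kostant and Geroch \cite{Kostant,Geroch}, as extended to spinors and \(R\)-symmetries in \cite{FS,B1,B2}. On the even part, our proof of the structure theorem is the argument of Čap and Neusser for Cartan geometries \cite[\S2.5]{CN}; Beckett remarks in \cite[\S2.1]{B1} that a super version of their result would subsume his. Lischewski \cite{Lischewski} uses algebraic brackets of parallel sections to describe conformal superalgebras, and field-dependent brackets are familiar in supergravity as ``soft algebras'' \cite{Sohnius}. The construction of an invariant connection from a linear map goes back to Wang \cite{Wang}; see \cite{Hammerl} for Cartan connections. Killing spinors are obtained from the adjoint action in \cite{ALO,Santi,FS,B1,B2}, and the embedding we construct is that of \cite{B2} up to sign conventions. Our contribution is to express both the geometry and the algebra through one ambient bracket, so that the componentwise verifications become unnecessary.

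Section~\ref{sec:background} fixes notation and defines \(\db{-}{-}\). Section~\ref{sec:killing} proves the existence and structure theorems (Theorems~\ref{thm:exist} and~\ref{thm:structure}), Section~\ref{sec:algebra} the integration theorem (Theorem~\ref{thm:integration}) and Section~\ref{sec:reconstruction} the reconstruction theorem (Theorem~\ref{thm:reconstruction}). The last of these does not depend on \S\ref{sec:integrability}. From \cite{B2} we take only definitions. Apart from elementary facts about spinors, Lie groups and principal connections, the only result we quote is Kostant's identity \eqref{eq:kostant}.

\section{Background}
\label{sec:background}

\subsection{The flat model and its filtered subdeformations}

Fix a real inner product space \((V,\eta)\) of any signature and a real, possibly extended, spinor module \(S\). Fix also a \emph{Dirac current}, that is, an \(\fso(V)\)-equivariant bilinear map \(\kappa:S\times S\to V\) which is symmetric or skew-symmetric. The \emph{\(R\)-symmetry group} \(R\subseteq\GL(S)\) consists of the maps which preserve \(\kappa\) and commute with \(\fso(V)\). They commute with \(\Spin(V)\) too, since \(\fso(V)\) generates the even Clifford algebra. The group \(\Spin^R(V)=\Spin(V)\times_{\mathbb{Z}_2}R\) maps onto \(\SO(V)\) with kernel \(R\). We write \(L\) for the preimage of the identity component \(\SO_0(V)\), and \(\fl=\fso(V)\oplus\fr\) for its Lie algebra. The map \(\kappa\) is \(L\)-equivariant.

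The \emph{\(\fr\)-extended flat model} is the graded \(L\)-module
\[
	\fs=\fs_{-2}\oplus\fs_{-1}\oplus\fs_0=V\oplus S\oplus\fl,
\]
with odd part \(S\). Its non-zero brackets are \([A,z]=-[z,A]=A\cdot z\) and \([s,t]=\kappa(s,t)\), for \(A\in\fl\), \(z\in\fs\) and \(s,t\in S\). We filter it by \(\fs^{\,i}=\bigoplus_{k\geq i}\fs_k\). Throughout, ``Lie (super)algebra'' means Lie superalgebra if \(\kappa\) is symmetric and \(\mathbb{Z}_2\)-graded Lie algebra if \(\kappa\) is skew-symmetric. In both cases the Jacobi identity says that even elements act by derivations, and that the cyclic sum of \([[s,t],u]\) vanishes for odd \(s,t,u\).

A \emph{filtered deformation} of a graded subalgebra \(\fa\subseteq\fs\) is a filtered Lie (super)algebra \(\fg\) with an isomorphism \(\Gr\fg\cong\fa\). One also calls \(\fg\) a \emph{filtered subdeformation} of \(\fs\). A splitting of the filtration compatible with parity identifies \(\fg\) with \(\fa\) as a vector space. The bracket of \(\fg\) is then that of \(\fa\) plus terms of degrees \(2\) and \(4\).

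\subsection{Deformed brackets}

Consider a linear map \(\beta:V\to\End S\), a bilinear map \(\rho:S\times S\to\fr\) with the same symmetry as \(\kappa\), and a bilinear map \(\tau:V\times V\to\fl\). Define \(\gamma(s,t)\in\End V\) and \(\ghat\) by
\begin{equation}\label{eq:gamma}
	\gamma(s,t)v=-\kappa(\beta_vs,t)-\kappa(s,\beta_vt),\qquad \ghat=\gamma+\rho.
\end{equation}

\begin{definition}[Deformed bracket]
The \emph{deformed bracket} of \((\beta,\rho,\tau)\) is the bilinear operation
\begin{equation}\label{eq:bracket}
\begin{aligned}
	\db{A}{z}&=-\db{z}{A}=A\cdot z, &\qquad \db{s}{t}&=\kappa(s,t)+\ghat(s,t),\\
	\db{v}{s}&=-\db{s}{v}=\beta_vs, & \db{v}{w}&=\tau(v,w),
\end{aligned}
\end{equation}
where \(A\in\fl\), \(z\in\fs\), \(v,w\in V\) and \(s,t\in S\). We call \((\beta,\rho)\) a \emph{cocycle} if
\begin{gather}
	\gamma(s,t)\in\fso(V),\label{eq:C1}\\
	\beta_{\kappa(s,t)}u+\ghat(s,t)\cdot u+\text{cyclic permutations}=0\label{eq:C2}
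\end{gather}
for all \(s,t,u\in S\).
\end{definition}

Brackets with an even entry always lie in \(\fs\). Condition \eqref{eq:C1} says that \(\db{s}{t}\) does too, and \eqref{eq:C2} is then the Jacobi identity for \(s,t,u\). Together they say that \(\beta+\gamma+\rho\) is a Spencer \((2,2)\)-cocycle of \(\fs\).

\begin{lemma}\label{lem:filtered}
Let \((\beta,\rho)\) be a cocycle, and let \(\fm\subseteq\fs\) be a \(\mathbb{Z}_2\)-graded subspace which is a Lie (super)algebra under \(\db{-}{-}\). Then \(\fm\), filtered by \(\fm\cap\fs^{\,i}\), is a filtered subdeformation of \(\fs\).
\end{lemma}

\begin{proof}
The deformed and flat brackets differ by terms of positive degree. Hence the deformed bracket respects the filtration, and the natural injection \(\Gr\fm\to\Gr\fs=\fs\) is a homomorphism into the flat model.
\end{proof}

\subsection{Spin-\(R\) structures and the structure equation}
\label{sec:spinR}

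Let \(M\) be a connected pseudo-Riemannian manifold with the signature of \(\eta\), oriented and, in indefinite signature, time-oriented. A \emph{spin-\(R\) structure} is a principal \(\Spin^R(V)\)-bundle with an equivariant bundle map to the oriented orthonormal frames. It is \emph{homogeneous} if a transitive isometric action on \(M\) is given together with a lift to bundle automorphisms covering the action on frames.

The preimage of the time-oriented frames is a principal \(L\)-bundle \(P\to M\). It carries a solder form \(e\in\Omega^1(P;V)\), which is equivariant and pointwise surjective, with kernel the vertical bundle. Conversely, any principal \(L\)-bundle with such a form identifies \(TM\) with \(P\times_LV\). It thereby determines a metric, the orientations, and a spin-\(R\) structure \(P\times_L\Spin^R(V)\).

We identify sections of associated bundles with equivariant functions on \(P\), meaning that \(f(pl)=l^{-1}\cdot f(p)\). Thus vector fields, spinor fields and infinitesimal \(R\)-symmetries are equivariant functions with values in \(V\), \(S\) and \(\fr\). A principal connection \(\eA\) differentiates them by \(\nhat f=df+\eA\cdot f\). The bundle Dirac current is the constant function \(\kappa\), which is parallel.

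Put
\[
	\omega=e-\eA\in\Omega^1(P;V\oplus\fl).
\]
This form is equivariant and is an isomorphism on each tangent space. Let \(T=de+\eA\wedge e\) be the torsion and \(\Omega=d\eA+\frac12[\eA\wedge\eA]\) the curvature, regarded as functions on \(P\) whose values are skew-symmetric maps on \(V\times V\). Subtracting these two equations gives
\begin{equation}\label{eq:structure-general}
	d\omega(\xi,\xi')=[\omega(\xi),\omega(\xi')]+(T-\Omega)\big(e(\xi),e(\xi')\big),
\end{equation}
with the flat bracket on the right.

Suppose that \(T=0\). Then \(\nhat\) is the Levi-Civita connection \(\nabla\) on tensors, and \(\Omega=\Rm+F\) is the sum of the Riemann tensor and the \(\fr\)-valued field strength. A vector field \(X\) is Killing exactly when \(A_X=-\nabla X\) takes values in \(\fso(V)\). In that case Kostant's identity \cite{Kostant} states that
\begin{equation}\label{eq:kostant}
	\nabla_YA_X=\Rm(X,Y)\qquad\text{for every vector field }Y,
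\end{equation}
and the \emph{covariant Lie derivative} along \(X\) is defined by \(\Lhat_Xf=\nhat_Xf+A_X\cdot f\).

\section{Killing (super)algebras on the spin-\(R\) bundle}
\label{sec:killing}

Fix \(P\to M\) as above and a torsion-free connection \(\eA\). Let \(D=\nhat-\bbeta\) be a connection on the spinor bundle. Let \(\brho\) be a bundle map pairing spinors into infinitesimal \(R\)-symmetries, with the symmetry of \(\kappa\), and define \(\bgamma\) from \(\bbeta\) by \eqref{eq:gamma}.

Following \cite[\S3.2.2]{B2}, we set \(\fK=\fV\oplus\fS_D\). The odd part \(\fS_D\) is the space of \(D\)-parallel spinor fields. The even part \(\fV\) consists of the sums \(X+a\) of a Killing vector and an infinitesimal \(R\)-symmetry such that
\begin{equation}\label{eq:symmetry}
	\nhat a=\imath_XF,\qquad \Lhat_X\bbeta+a\cdot\bbeta=0,\qquad \Lhat_X\brho+a\cdot\brho=0.
\end{equation}
The candidate brackets are
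\begin{equation}\label{eq:K-brackets}
\begin{aligned}
	{[X+a,Y+b]}&=[X,Y]-F(X,Y)+[a,b],\\
	{[X+a,\epsilon]}&=\Lhat_X\epsilon+a\cdot\epsilon,\\
	{[\epsilon,\zeta]}&=\kappa(\epsilon,\zeta)+\brho(\epsilon,\zeta).
\end{aligned}
\end{equation}

\subsection{The transport equation}

At each \(p\in P\) we use the deformed bracket of \((\bbeta_p,\brho_p,-\Omega_p)\). These data are equivariant, so the pointwise bracket of equivariant functions is equivariant. Equation \eqref{eq:structure-general} becomes
\begin{equation}\label{eq:structure}
	d\omega(\xi,\xi')=\db{\omega(\xi)}{\omega(\xi')}.
\end{equation}

\begin{definition}[Transport function]
A \emph{transport function} is an equivariant function \(f:P\to\fs\) such that
\begin{equation}\label{eq:transport}
	df=\db{\omega}{f}.
\end{equation}
\end{definition}

For any equivariant \(f\), we have
\begin{equation}\label{eq:horizontal}
	df-\db{\omega}{f}=\nhat f-\db{e}{f},
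\end{equation}
which is a horizontal and equivariant 1-form. If \(f\) is even, we write \(\xi_f\) for the vector field with \(\omega(\xi_f)=f\). This identifies the even equivariant functions with the \(L\)-invariant vector fields on \(P\).

\begin{proposition}\label{prop:transport}\leavevmode
\begin{enumerate}
\item The odd transport functions are the elements of \(\fS_D\). The even ones are the functions \(X+A_X+a\) with \(X\) Killing and \(\nhat a=\imath_XF\). We identify such a function with \(X+a\).
\item An even equivariant function \(f\) is a transport function if and only if \(\eL_{\xi_f}\omega=0\). In that case \(\xi_f\) acts on equivariant functions as \(\Lhat_X+a\).
\item For \(\epsilon,\zeta\in\fS_D\), the vector field \(\kappa(\epsilon,\zeta)\) is Killing if and only if \(\bgamma(\epsilon,\zeta)\) takes values in \(\fso(V)\).
\item Each bracket in \eqref{eq:K-brackets} is the pointwise bracket \(\db{f}{f'}\) of transport functions, provided in the last case that \(\kappa(\epsilon,\zeta)\) is Killing. For even transport functions, \([\xi_f,\xi_{f'}]=\xi_{\db{f}{f'}}\).
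\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write \(f=X+\epsilon+A+a\), with components in \(V\), \(S\), \(\fso(V)\) and \(\fr\). By \eqref{eq:horizontal}, the transport equation says that \(\nhat_Yf=\db{Y}{f}\) for all vector fields \(Y\) on \(M\). Its components are
\[
	\nabla_YX=-AY,\qquad \nhat_Y\epsilon=\bbeta_Y\epsilon,\qquad \nabla_YA=\Rm(X,Y),\qquad \nhat_Ya=F(X,Y).
\]
The first says that \(X\) is Killing with \(A=A_X\), and it implies the third by \eqref{eq:kostant}.

(2) Cartan's formula and \eqref{eq:structure} give \(\eL_{\xi_f}\omega=df+\db{f}{\omega}=df-\db{\omega}{f}\). The second claim follows from \(d=\nhat-\eA\), because \(e(\xi_f)=X\) and \(\eA(\xi_f)=-A_X-a\).

(3) Since \(\kappa\) is parallel, \(\nabla_Y\big(\kappa(\epsilon,\zeta)\big)=\kappa(\bbeta_Y\epsilon,\zeta)+\kappa(\epsilon,\bbeta_Y\zeta)\). That is, \(A_{\kappa(\epsilon,\zeta)}=\bgamma(\epsilon,\zeta)\).

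(4) The last identity settles the case of two spinors. Now let \(f\) be even. The transport equation for \(f'\) gives \(\xi_ff'=\db{f}{f'}\), and for odd \(f'\) this is the claim, by (2). For \(f'=Y+A_Y+b\), the equation \(\eL_{\xi_f}\omega=0\) gives
\[
	\omega([\xi_f,\xi_{f'}])=\xi_ff'=\db{f}{f'}.
\]
The commutator preserves \(\omega\), so \(\db{f}{f'}\) is a transport function. By \eqref{eq:bracket}, its \(V\)-component is \(A_XY-A_YX=[X,Y]\) and its \(\fr\)-component is \([a,b]-F(X,Y)\).
\end{proof}

\subsection{Existence and algebraic structure}

\begin{theorem}[Existence {\cite[\S3.2.2]{B2}}]\label{thm:exist}
The brackets \eqref{eq:K-brackets} make \(\fK\) a Lie (super)algebra if and only if, for all \(\epsilon,\zeta,\chi\in\fS_D\),
\begin{enumerate}
\item \(\bgamma(\epsilon,\zeta)\) takes values in \(\fso(V)\);
\item \(X=\kappa(\epsilon,\zeta)\) and \(a=\brho(\epsilon,\zeta)\) satisfy \eqref{eq:symmetry};
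\item the cyclic sum of \(\bbeta_{\kappa(\epsilon,\zeta)}\chi+\bgamma(\epsilon,\zeta)\cdot\chi+\brho(\epsilon,\zeta)\cdot\chi\) vanishes.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:transport}, \(\fV\) is the Lie algebra of \(L\)-invariant vector fields on \(P\) which preserve \(\omega\), \(\bbeta\) and \(\brho\), and it acts on spinor fields by differentiation. Such a vector field \(\xi\) preserves the coefficients of the equation \(d\epsilon=\db{\omega}{\epsilon}\), so \(\fS_D\) is a \(\fV\)-module. It also annihilates \(\kappa+\bgamma+\brho\), so \(\xi\db{\epsilon}{\zeta}=\db{\xi\epsilon}{\zeta}+\db{\epsilon}{\xi\zeta}\). Only two axioms remain. The inclusion \([\fS_D,\fS_D]\subseteq\fV\) is (1) and (2), and the Jacobi identity for three odd elements is (3).
\end{proof}

\begin{definition}[Admissible pair {\cite[\S3.2.2]{B2}}]
The pair \((D,\brho)\) is \emph{admissible} if \((\bbeta_p,\brho_p)\) is a cocycle for every \(p\in P\) and condition (2) of Theorem~\ref{thm:exist} holds. In that case \(\fK\) is its \emph{Killing (super)algebra}.
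\end{definition}

\begin{theorem}[Structure {\cite[\S3.3]{B2}}]\label{thm:structure}
The Killing (super)algebra of an admissible pair is a filtered subdeformation of \(\fs\).
\end{theorem}

\begin{proof}
Fix \(p\in P\). Along any curve, \eqref{eq:transport} is a homogeneous linear ordinary differential equation. A transport function which vanishes at \(p\) therefore vanishes on the connected component of \(p\). This component meets every fibre, so the function is zero by equivariance. Thus \(f\mapsto f(p)\) embeds \(\fK\) in \(\fs\). By Proposition~\ref{prop:transport}(4) it takes the bracket of \(\fK\) to the deformed bracket at \(p\), and Lemma~\ref{lem:filtered} applies.
\end{proof}

The filtration is \(\fK^i=\{f\in\fK\mid f(p)\in\fs^{\,i}\}\). Explicitly, \(\fK^0\) consists of the elements \(X+a\in\fV\) for which \(X\) vanishes at the point below \(p\), and \(\fK^{-1}=\fK^0\oplus\fS_D\), as in \cite{B2}.

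\section{Filtered subdeformations as subspaces of the flat model}
\label{sec:algebra}

\subsection{Highly supersymmetric graded subalgebras}

From now on, \(\fa=V\oplus S'\oplus\fh\) is a graded subalgebra of \(\fs\) such that
\begin{equation}\label{eq:span}
	\kappa(S',S')=V.
\end{equation}
Here and below, a bilinear map applied to subspaces denotes the span of its values. We call \(\fa\) \emph{transitive} if \(\fh\) acts faithfully on \(S'\).

The standing assumptions in \cite{B2} are that \(V\) is Lorentzian with \(\dim V>2\), that \(\kappa\) is symmetric and \emph{causal}, and that \(\fa\) is \emph{highly supersymmetric}, meaning \(\dim S'>\frac12\dim S\). Causality means that \(\kappa(s,s)\) is a non-zero timelike or null vector whenever \(s\neq0\).\footnote{Non-vanishing must be understood as part of the definition. Otherwise \(\kappa=0\) would be causal and the Homogeneity Theorem would fail.} These assumptions imply \eqref{eq:span} by the following known result, of which we include a proof for completeness.

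\begin{theorem}[Homogeneity Theorem \cite{FH}]\label{thm:homogeneity}
Let \(V\) be Lorentzian with \(\dim V>2\), and let \(\kappa\) be symmetric and causal. Then every subspace \(S'\subseteq S\) with \(\dim S'>\frac12\dim S\) satisfies \eqref{eq:span}.
\end{theorem}

\begin{proof}
Given a non-zero null vector \(n\), choose a boost \(B\in\fso(V)\) whose \(1\)-eigenspace is \(\mathbb{R}n\). It acts on \(S\) as half the Clifford product of a timelike and a spacelike unit vector which are orthogonal, so \(B^2=\frac14\) on \(S\). It is traceless on \(S\) because \(\fso(V)\) is semisimple. Its \(\frac12\)-eigenspace thus has dimension \(\frac12\dim S\) and contains some non-zero \(s\in S'\). Then \(B\kappa(s,s)=\kappa(s,s)\neq0\), so \(n\in\kappa(S',S')\). Null vectors span \(V\).
\end{proof}

We use only \eqref{eq:span} in what follows, so the signature and the symmetry of \(\kappa\) remain arbitrary.

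\subsection{Admissibility}

\begin{definition}[Admissible cocycle, geometric realisability {\cite[\S4.4]{B2}}]\label{def:admissible}
Let \(\mu\) be a bilinear map of degree \(2\) on \(V\oplus S'\), with values in \(\fa\) and with the symmetries of a bracket. It is an \emph{admissible cocycle} if there are an \(\fh\)-invariant cocycle \((\beta,\rho)\) and a linear map \(\lambda:V\to\fl\) such that, for \(v,w\in V\) and \(s,t\in S'\),
\begin{equation}\label{eq:mu}
\begin{aligned}
	\mu(v,w)&=\lambda_vw-\lambda_wv&&\in V,\\
	\mu(v,s)&=\beta_vs+\lambda_v\cdot s&&\in S',\\
	\mu(s,t)&=\ghat(s,t)-\lambda_{\kappa(s,t)}&&\in\fh.
\end{aligned}
\end{equation}
A filtered deformation of \(\fa\) is \emph{geometrically realisable} if \(\fa\) is transitive and the degree-\(2\) part of the bracket, restricted to \(V\oplus S'\), is an admissible cocycle.
\end{definition}

Equation \eqref{eq:mu} spells out the condition \(i_*\mu=i^*(\beta+\gamma+\rho)+\partial\lambda\) of \cite{B2}. A different splitting of the filtration changes \(\lambda\) by a map \(V\to\fh\). In \cite{B2} the map \(\rho\) is also required to be normalised, but we do not need this restriction.

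Given \(\lambda\), define
\begin{equation}\label{eq:j}
	j:\fa\longrightarrow\fs,\qquad j(v+s+A)=v+s+A+\lambda_v\qquad(v\in V,\ s\in S',\ A\in\fh).
\end{equation}
This map is injective and preserves parity. It does not alter the lowest-degree component of any element, so it is strictly compatible with the filtrations and \(\Gr j(\fa)=\fa\).

\begin{lemma}\label{lem:embedding}
Let \(\fg\) be a geometrically realisable filtered deformation of \(\fa\), with \((\beta,\rho,\lambda)\) as in \eqref{eq:mu}. There is a skew-symmetric \(\tau:V\times V\to\fl\) for which the deformed bracket of \((\beta,\rho,\tau)\) satisfies
\begin{equation}\label{eq:hom}
	j[x,y]=\db{jx}{jy}\qquad\text{for all }x,y\in\fg.
\end{equation}
\end{lemma}

\begin{proof}
Let \(E(x,y)=j[x,y]-\db{jx}{jy}\), computed with \(\tau=0\). The brackets of \(\fh\) with \(\fh\oplus S'\) are undeformed for degree reasons, so \(E\) vanishes there. By \eqref{eq:mu}, it also vanishes on \(V\times S'\) and \(S'\times S'\), and \(E(V,V)\subseteq\fl\). For \(A\in\fh\) and \(s,t\in S'\), the Jacobi identity of \(\fg\) and the \(\fh\)-invariance of \(\kappa+\ghat\) give
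\[
	j[A,[s,t]]=\db{A\cdot s}{t}+\db{s}{A\cdot t}=A\cdot\db{s}{t}=A\cdot j[s,t].
\]
Since \(\fg_\ev=\fh+[S',S']\) by \eqref{eq:span}, it follows that \(E(\fh,\fg)=0\). The only remaining component of \(E\) is its restriction to \(V\times V\), which we take as \(\tau\).
\end{proof}

\subsection{Integrability}
\label{sec:integrability}

\begin{definition}[Integrable cocycle {\cite[\S4.4.2]{B2}}]
The admissible cocycle \eqref{eq:mu} is \emph{integrable} if there is a bilinear map \(\tau:V\times V\to\fl\) such that, for \(v,w\in V\) and \(s,t\in S'\),
\begin{align}
	\tau(v,\kappa(s,t))&=\ghat(\beta_vs,t)+\ghat(s,\beta_vt)-(\lambda_v\cdot\ghat)(s,t),\label{eq:I1}\\
	\tau(v,w)\cdot s&=[\beta_v,\beta_w]s+(\lambda_v\cdot\beta)_ws-(\lambda_w\cdot\beta)_vs.\label{eq:I2}
\end{align}
\end{definition}

The dots denote the natural action of \(\fl\) on tensors; for example, \((A\cdot\beta)_w=[A,\beta_w]-\beta_{Aw}\). The map \(\tau\) is called \(\widetilde\theta\) in \cite{B2}, where the solvability of \eqref{eq:I1} is expressed by saying that its right-hand side annihilates the Dirac kernel. We do not assume that \(\tau\) is skew-symmetric.

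\begin{theorem}[Integration {\cite[\S4.4.2]{B2}}]\label{thm:integration}
Let \(\fa\) be transitive and let \(\mu\) be an admissible, integrable cocycle. Then \(\tau\) is skew-symmetric, and a filtered deformation of \(\fa\) is defined by leaving the brackets of \(\fh\) with \(\fh\oplus S'\) unchanged and setting
\begin{equation}\label{eq:integrated}
\begin{aligned}
	{[A,v]}&=Av+[A,\lambda_v]-\lambda_{Av}, &\qquad [s,t]&=\kappa(s,t)+\mu(s,t),\\
	{[v,s]}&=\mu(v,s), & [v,w]&=\mu(v,w)+\tau(v,w)+[\lambda_v,\lambda_w]-\lambda_{\mu(v,w)},
\end{aligned}
\end{equation}
for \(A\in\fh\), \(v,w\in V\) and \(s,t\in S'\).
\end{theorem}

\begin{proof}
The formulae \eqref{eq:integrated} express \(j^{-1}\db{jx}{jy}\). By Lemma~\ref{lem:filtered}, it suffices to show that \(\fm=j(\fa)=\fm_\ev\oplus S'\) is a Lie (super)algebra under \(\db{-}{-}\). Put \(\fn=\db{S'}{S'}\). Equations \eqref{eq:span}, \eqref{eq:mu} and \eqref{eq:j} give
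\[
	\db{\fm_\ev}{S'}\subseteq S',\qquad \fm_\ev=\fh+\fn,\qquad \fm_\ev\cap\fl=\fh.
\]

\emph{Jacobi identities with an odd entry.} The identity for three odd entries is \eqref{eq:C2}. Let \(x=v+A\) and \(y=w+B\) lie in \(\fm_\ev\), so that \(A-\lambda_v\) and \(B-\lambda_w\) lie in \(\fh\), and write \(\ad_x=\db{x}{-}\). We have \(\db{x}{y}=Aw-Bv+\tau(v,w)+[A,B]\). For \(s,t\in S'\), expanding by \eqref{eq:bracket} gives
\begin{align*}
	\ad_x\db{s}{t}-\db{\ad_xs}{t}-\db{s}{\ad_xt}
		&=\tau(v,\kappa(s,t))-\ghat(\beta_vs,t)-\ghat(s,\beta_vt)+(A\cdot\ghat)(s,t),\\
	\big(\ad_{\db{x}{y}}-[\ad_x,\ad_y]\big)s
		&=\tau(v,w)\cdot s-[\beta_v,\beta_w]s-(A\cdot\beta)_ws+(B\cdot\beta)_vs.
\end{align*}
In the first line the \(V\)-components have cancelled, by \eqref{eq:gamma} and the equivariance of \(\kappa\). Since \(\fh\) annihilates \(\beta\) and \(\ghat\), we may replace \(A,B\) on the right by \(\lambda_v,\lambda_w\). Both expressions then vanish, by \eqref{eq:I1} and \eqref{eq:I2}. In particular, \(\ad_x\) obeys the Leibniz rule on pairs of elements of \(S'\).

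\emph{Closure and skew-symmetry.} The Leibniz rule gives \(\db{\fm_\ev}{\fn}\subseteq\fn\). Brackets with \(\fh\) are skew-symmetric by definition, so \(\db{\fm_\ev}{\fh}=\db{\fh}{\fh+\fn}\subseteq\fh+\fn\). Hence \(\fm\) is closed. Now \(\tau(v,v)=\db{x}{x}\) lies in \(\fm_\ev\cap\fl=\fh\) and annihilates \(S'\) by \eqref{eq:I2}, so it is zero by transitivity.

\emph{The even Jacobi identity.} The Leibniz rule passes to commutators, so \(\ad_{\db{x}{y}}-[\ad_x,\ad_y]\) obeys it on pairs of elements of \(S'\). This operator annihilates \(S'\), and therefore annihilates \(\fn\). The Jacobiator on \(\fm_\ev\) is alternating, so it vanishes whenever one argument lies in \(\fn\). It also vanishes when all three lie in \(\fh\). As \(\fm_\ev=\fh+\fn\), it is zero.
\end{proof}

\begin{remark}
The last step is the device familiar from the standard construction of a Lie algebra from a Lie triple system. Skew-symmetry of the \(\fr\)-component of \(\tau\) is deduced in \cite[\S4.4.2]{B2} from its vanishing on the pairs \((\kappa(s,s),\kappa(s,s))\). If every \(\kappa(s,s)\) is null, that vanishing alone leaves room for a symmetric part proportional to \(\eta\). The argument above covers this case as well.
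\end{remark}

\section{Reconstruction of highly supersymmetric backgrounds}
\label{sec:reconstruction}

Let \(\fg\) be a geometrically realisable filtered deformation of \(\fa\), and fix \((\beta,\rho,\tau)\) and \(j\) as in Lemma~\ref{lem:embedding}. Let \(G\) be the connected, simply connected Lie group with Lie algebra \(\fg_\ev\), and \(H\subseteq G\) the connected subgroup with Lie algebra \(\fh\). The action of \(\fg_\ev\) on \(\fg\) by derivations integrates to an action \(\Ad\) of \(G\) by automorphisms.

\subsection{Lifting the isotropy representation}

\begin{lemma}\label{lem:lift}
Suppose that \(\Spin(V)\cdot S'\) spans \(S\). Then the inclusion \(\fh\subseteq\fl\) integrates to a homomorphism \(\varphi:H\to L\). Its image fixes \(\beta\) and \(\rho\), and
\begin{equation}\label{eq:equivariance}
	j(\Ad_hx)=\varphi(h)\cdot jx\qquad(h\in H,\ x\in\fg).
\end{equation}
\end{lemma}

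\begin{proof}
We begin with an observation from \cite[\S4.3.1]{B2}. An element of \(L\) which fixes \(S'\) pointwise also fixes \(V=\kappa(S',S')\) pointwise, so it lies in \(R\). It then commutes with \(\Spin(V)\), so it fixes \(\Spin(V)\cdot S'\) pointwise and is the identity.

The connected subgroup \(H'\subseteq L\) with Lie algebra \(\fh\) therefore acts faithfully on \(S'\). This identifies \(H'\) with the connected Lie subgroup of \(\GL(S')\) with Lie algebra \(\fh|_{S'}\). The action \(\Ad\) of \(H\) on \(\fg_\od=S'\) takes values in that same subgroup, and so defines \(\varphi:H\to H'\). The remaining claims hold infinitesimally, by Definition~\ref{def:admissible} and \eqref{eq:hom}, and \(H\) is connected.
\end{proof}

\subsection{The reconstruction theorem}

\begin{theorem}[Reconstruction {\cite[\S5.2.2]{B2}}]\label{thm:reconstruction}
Let \(\fa=V\oplus S'\oplus\fh\) be a graded subalgebra of \(\fs\) satisfying \eqref{eq:span}, for example a highly supersymmetric subalgebra in the setting of Theorem~\ref{thm:homogeneity}. Let \(\fg\) be a geometrically realisable filtered deformation of \(\fa\). Suppose that \(\Spin(V)\cdot S'\) spans \(S\) and that \(H\) is closed in \(G\).
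\begin{enumerate}
\item The manifold \(M=G/H\) carries a \(G\)-invariant metric with the signature of \(\eta\), for which it is oriented and, in indefinite signature, time-oriented. It has a homogeneous spin-\(R\) structure, together with a torsion-free connection \(\eA\), a bundle Dirac current \(\kappa\), a spinor connection \(D\) and a pairing \(\brho\), all of them \(G\)-invariant.
\item There is an injective, parity-preserving linear map \(\psi:\fg\to\fV\oplus\fS_D\) which restricts to a Lie algebra embedding \(\fg_\ev\to\fV\). For \(x\in\fg_\ev\) with \(\psi(x)=X+a\), and for \(s,t\in\fg_\od\),
\[
	\psi([x,s])=\Lhat_X\psi(s)+a\cdot\psi(s),\qquad
	\psi([s,t])=\kappa(\psi(s),\psi(t))+\brho(\psi(s),\psi(t)).
\]
\item Suppose that \(\kappa(\epsilon,\zeta)+\brho(\epsilon,\zeta)\) satisfies \eqref{eq:symmetry} for all \(\epsilon,\zeta\in\fS_D\), as it does if \(\psi(\fg_\od)=\fS_D\). Then \((D,\brho)\) is admissible and \(\psi\) is a strict embedding of filtered Lie (super)algebras of \(\fg\) into its Killing (super)algebra \(\fK\).
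\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let \(P\) be the quotient of \(G\times L\) by the \(H\)-action \((g,l)\mapsto(gh,\varphi(h)^{-1}l)\). This is a principal \(L\)-bundle over \(M\), on which \(G\) acts from the left. Put \(\iota(g)=[g,1]\). Pull-back by \(\iota\) identifies \(L\)-equivariant functions on \(P\) with \(H\)-equivariant functions on \(G\). A horizontal equivariant form on \(P\) vanishes if its pull-back does, because \(G\to M\) is a surjective submersion.

Let \(\vartheta=g^{-1}dg\) be the Maurer--Cartan form of \(G\), and consider the form \(-l^{-1}\cdot j\vartheta-l^{-1}dl\) on \(G\times L\). It is \(H\)-invariant by \eqref{eq:equivariance}, and it vanishes along the \(H\)-orbits because \(j\) is the identity on \(\fh\). It therefore descends to a \(G\)-invariant, \(L\)-equivariant form \(\omega\) on \(P\), with
\[
	\iota^*\omega=-j\vartheta.
\]
This form maps each tangent space onto \(V\oplus\fl\), hence isomorphically by a dimension count. It takes the value \(-A\) on the fundamental vector field of \(A\in\fl\). Thus \(\omega=e-\eA\) for an invariant solder form \(e\) and an invariant connection \(\eA\). By \S\ref{sec:spinR}, the form \(e\) supplies the metric, the orientations and the homogeneous spin-\(R\) structure.

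The Maurer--Cartan equation and \eqref{eq:hom} give
\[
	\iota^*d\omega(\xi,\xi')=j[\vartheta(\xi),\vartheta(\xi')]=\db{\iota^*\omega(\xi)}{\iota^*\omega(\xi')}.
\]
Comparison with \eqref{eq:structure-general} shows that \(T=0\) and \(\Omega\circ\iota=-\tau\). By Lemma~\ref{lem:lift}, the constant functions \(\kappa\), \(\beta\) and \(\rho\) on \(G\) are \(H\)-equivariant. They define \(G\)-invariant fields \(\kappa\), \(\bbeta\) and \(\brho\), and we set \(D=\nhat-\bbeta\). Along \(\iota(G)\), the pointwise bracket of this geometry is the fixed deformed bracket of \((\beta,\rho,\tau)\).

(2) For any \(x\in\fg\), even or odd, define an equivariant function \(f_x:P\to\fs\) by
\[
	f_x(\iota(g))=j(\Ad_{g^{-1}}x),
\]
as \eqref{eq:equivariance} permits. On \(G\) we have the identities
\[
	d(\Ad_{g^{-1}}x)=[-\vartheta,\Ad_{g^{-1}}x],\qquad
	\Ad_{g^{-1}}[x,y]=[\Ad_{g^{-1}}x,\Ad_{g^{-1}}y].
\]
Applying \(j\) and using \eqref{eq:hom}, we find that
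\begin{equation}\label{eq:conclusion}
	df_x=\db{\omega}{f_x},\qquad f_{[x,y]}=\db{f_x}{f_y}
\end{equation}
after pull-back by \(\iota\). Since the form \eqref{eq:horizontal} is horizontal and equivariant, both equations hold on all of \(P\).

If \(x\) is even, the value of \(\xi_{f_x}\) at \(\iota(g)\) is the image under \(d\iota\) of the vector on which \(\vartheta\) equals \(-\Ad_{g^{-1}}x\). The functions \(\bbeta\circ\iota\) and \(\brho\circ\iota\) are constant, so \(\xi_{f_x}\) annihilates \(\bbeta\) and \(\brho\) along \(\iota(G)\), and hence everywhere. By Proposition~\ref{prop:transport} and \eqref{eq:conclusion}, the map \(\psi(x)=f_x\) takes values in \(\fV\oplus\fS_D\) and carries the bracket of \(\fg\) to the brackets \eqref{eq:K-brackets}. It is injective because \(f_x(\iota(1))=jx\).

(3) The cocycle conditions hold along \(\iota(G)\), and so on all of \(P\) by equivariance. The remaining condition for admissibility is the hypothesis. If \(\psi(\fg_\od)=\fS_D\), that hypothesis follows from (2), since \(\psi([s,t])\in\fV\). Finally, filter \(\fK\) at the point \(\iota(1)\). Then \(\psi(x)\in\fK^i\) if and only if \(jx\in\fs^{\,i}\), which holds if and only if \(x\in\fg^i\). Thus \(\psi\) is strict.
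\end{proof}

\begin{remark}
By Theorem~\ref{thm:homogeneity}, Theorems~\ref{thm:integration} and~\ref{thm:reconstruction} contain the corresponding statements of \cite{B2}. They also cover other signatures, skew-symmetric Dirac currents and unnormalised cocycles whenever \eqref{eq:span} holds. The three caveats in Theorem~\ref{thm:reconstruction} are those of \cite{B2}: the spanning condition on \(S'\), the closedness of \(H\), and the condition in part (3).
\end{remark}

\subsection*{Relation to other works}

For comparison, we list the steps of \cite{B2} which have been replaced.
\begin{enumerate}
\item The covariant Cartan calculus and the closure computations of \cite[\S2.2.5, \S3.1, \S3.2]{B2} are replaced by the fact that the vector fields preserving \(\omega\), \(\bbeta\) and \(\brho\) form a Lie algebra.
\item The form of the brackets of a realisable deformation is obtained in \cite[\S\S4.1--4.4]{B2} through the Spencer complex. Here it is Lemma~\ref{lem:embedding}.
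\item In \cite[\S4.4.2]{B2}, the closure of the even bracket, the invariance of \(\widetilde\theta\) and its Bianchi identities each require a calculation, several of which are referred to \cite{B1}. Here they all follow from the Leibniz rule and the equality \(\fm_\ev=\fh+\fn\).
\item The reconstruction in \cite[\S5.2]{B2} passes to the opposite superalgebra and computes the torsion and curvature of a Nomizu map. It then checks the transport equations and the brackets on each type of element. Here these steps are the image under \(j\) of three standard identities on \(G\).
\end{enumerate}

\end{document}
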